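\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}[1]{\mathcal T_{\mathrm{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHP}[theorem]{RH Problem}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Uniform asymptotics of the defocusing mKdV equation]{Uniform long-time asymptotics of the defocusing mKdV equation with a finite-genus algebro-geometric background}
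\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of arbitrary Schwartz perturbations of finite-genus solutions of the defocusing mKdV equation. Eigenvalues and resonant branch points are allowed. The solution converges, uniformly on the whole line, to a modulated finite-genus wave carrying finitely many solitons. The rate is $t^{-1/3}(\log t)^{4/3}$, and it is exact as soon as one branch point is generic. In the transition regions we obtain Painlev\'e II asymptotics with remainder $\OO((t^{-1}\log t)^{2/3})$. The exact rate is attained in a collisionless shock region, which we describe by a Painlev\'e II transcendent with a time-dependent parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider purely imaginary solutions of the defocusing modified Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mkdv}
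q_t+6q^2q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x),
\end{equation}
where $q_0$ approaches, as $x\to\pm\infty$, an algebro-geometric solution $q^{(AG)}$ of genus $2n$ or $2n-1$, $n\ge1$.

On the zero background, the long-time behavior was established by Deift and Zhou \cite{DZ} through the analysis of a Riemann--Hilbert (RH) problem. For constant and step-like backgrounds we refer to \cite{ZXF,WXF,FWZ1}. When the reflection coefficient reaches modulus one, a collisionless shock region may appear next to the Painlev\'e region. It was found for the KdV equation by Ablowitz and Segur \cite{AS} and analyzed by Deift, Venakides and Zhou \cite{DVZ}. See \cite{FWZ2} for the step-like NLS equation.

Finite-genus backgrounds were studied by Kamvissis and Teschl \cite{KT} for the Toda lattice. Mikikits-Leitner and Teschl \cite{MT} treated the KdV equation, with solitons, away from the critical rays. Transition regions were analyzed in \cite{FLYZ} for the defocusing NLS equation and in \cite{MF} for the focusing mKdV equation.

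The work closest to ours is that of Fan, Li and Yang \cite{FLY}. Their Theorem 1.3 gives the asymptotics of \eqref{mkdv} in five regions under three hypotheses: the perturbation has compact support, there are no eigenvalues, and every branch point is generic. It does not cover the passage from a transition region to its neighbors, and so gives no estimate uniform in $x$. Here we remove all three hypotheses and find the exact uniform rate.

Let $\Gamma$ be the union of the cuts $\pm(E_{2k},E_{2k+1})$, $k=1,\dots,n$, together with $(-E_1,E_1)$ for even genus. Let $\bE$ be the set of branch points and $\Sigma=\R\setminus\Gamma$. For odd genus put $E_0=0$. The group velocity $\Xi$ in \eqref{phase} is even and decreases on $\Sigma\cap[0,\infty)$. The critical speeds are $\xi_j=\Xi(E_j)$. A branch point is \emph{generic} if the reflection coefficient $r$ has modulus one there, and \emph{resonant} otherwise.

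\begin{definition}\label{regions}
Fix $C>0$ and write $\xi=x/t$.
\begin{itemize}
\item The transition regions $\TT I$, $\TT{II}$, $\TT0$ are given by $|\xi-\xi_j|\le Ct^{-2/3}$, with $j$ odd, $j\ge2$ even, and $j=0$, respectively.
\item The Zakharov--Manakov region $\TT{III}$ is the interior of $\Xi(\Sigma)$.
\item The fast-decaying region is $\TT{IV}=\R\setminus\Xi(\Sigma)$.
\item The collisionless shock region $\TT V$ is given by $|\xi-\xi_j|\le C(t^{-1}\log t)^{2/3}$, with $E_j$ a generic branch point.
\end{itemize}
\end{definition}

Apart from $\TT V$, these are the regions of \cite{FLY}. Our only hypothesis is the following.

\begin{assumption}\label{assum}
The function $q_0-q^{(AG)}(\cdot,0)$ is of Schwartz class.
\end{assumption}

By \cite[Corollary 1.2]{ET}, the solution exists globally and $q-q^{(AG)}$ stays in the Schwartz class.

\subsection{Main results}
For each speed $\xi$, Section \ref{secdelta} defines a matrix $N^{[\xi]}(z)=N^{[\xi]}(z;x,t)$ and a function $q^{[\xi]}(x,t)$, both explicit in terms of theta functions. The latter is the background with shifted phases, dressed with the solitons generated by the eigenvalues. Without eigenvalues it is the leading term of \cite{FLY}.

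Let $v(s;\gamma)$, $|\gamma|\le1$, be the solution of $v''=sv+2v^3$ with $v\sim\gamma\Ai(s)$ as $s\to+\infty$, and put
\[
a(s;\gamma)=v(s;\gamma)+\int_s^\infty v(y;\gamma)^2\,dy .
\]
Let $\varepsilon_j=-1$ for even $j\ge2$, and $\varepsilon_j=1$ otherwise. With the Abelian integral $f$ of \eqref{fg}, set
\begin{equation}\label{bsH}
b_j=\Big|\frac{d^2\Xi}{df^2}(E_j)\Big|,\qquad s=\frac{2\varepsilon_jt(\xi-\xi_j)}{(b_jt)^{1/3}},\qquad
H_j=\Im\lim_{\Sigma\ni z\to E_j}\frac{N^{[\xi_j]}_{11}N^{[\xi_j]}_{12}}{f'} .
\end{equation}

\begin{theorem}\label{main}
Under Assumption \ref{assum}, the following hold as $t\to+\infty$.
\begin{itemize}
\item {\rm Whole line.} We have
\begin{equation}\label{global}
\sup_{x\in\R}\big|q(x,t)-q^{[x/t]}(x,t)\big|\lesssim t^{-1/3}(\log t)^{4/3}.
\end{equation}
If some branch point is generic, then \eqref{global} also holds with $\gtrsim$, for all large $t$.

\item {\rm Transition regions $\TT I$ and $\TT{II}$.} Uniformly,
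\begin{equation}\label{resI}
q=q^{[\xi_j]}-\frac{4i\varepsilon_jH_j}{(b_jt)^{1/3}}\,a(s;\gamma_j)+\OO\big((t^{-1}\log t)^{2/3}\big).
\end{equation}
The constant $\gamma_j$ is given by \eqref{gammaj}. It equals $1$ if $E_j$ is generic, and lies in $(-1,1)$ if $E_j$ is resonant.

\item {\rm Collisionless shock region $\TT V$.} Uniformly,
\begin{equation}\label{resV}
q=q^{[\xi_j]}-\frac{4i\varepsilon_jH_j}{(b_jt)^{1/3}}\,a\big(s;1-t^{-2/3}\big)+\OO\big((t^{-1}\log t)^{1/3}\log\log t\big).
\end{equation}

\item {\rm Zakharov--Manakov region $\TT{III}$.} Let $z_0\in\Sigma$ be the positive solution of $\Xi(z_0)=\xi$, and $N=N^{[\xi]}(z_0)$. Uniformly on compact subsets of $\TT{III}$,
\begin{equation}\label{resIII}
q=q^{[\xi]}+\frac{4i\Re\big(\beta N_{11}^2-\bar\beta N_{12}^2\big)}{\sqrt{2t|\theta''(z_0)|}}+\OO(t^{-1}\log^2t),
\end{equation}
with $\theta$ from \eqref{phase} and $\beta$ from \eqref{r0} and \eqref{beta}.

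\item {\rm Fast-decaying region $\TT{IV}$.} For every $A$ there is $C_A$ such that, uniformly for $\xi\in\TT{IV}$ with $\min_j|\xi-\xi_j|\ge C_A(t^{-1}\log t)^{2/3}$,
\begin{equation}\label{resIV}
q=q^{[\xi]}+\OO\big((t+|x|)^{-A}\big).
\end{equation}

\item {\rm Central transition region $\TT0$.} With $N=N^{[\xi_0]}(0)$ and $v=v(\cdot\,;ir(0))$, uniformly,
\begin{equation}\label{res0}
q=q^{[\xi_0]}+2i\,\frac{v(s)(N_{11}^2-N_{12}^2)+2iN_{11}N_{12}\int_s^\infty v^2}{f'(0)(b_0t)^{1/3}}+\OO\big((t^{-1}\log t)^{2/3}\big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The statements \eqref{global} and \eqref{resV} have no counterpart in \cite{FLY,FLYZ,MT}. The remainders in \eqref{resI} and \eqref{res0} improve the bound $\OO(t^{-\epsilon})$, $\epsilon<\frac23$, of \cite{FLY}, and \eqref{resIV} improves $\OO(t^{-1})$. The Painlev\'e XXXIV function of \cite{FLY} belongs to the case $\gamma_j=1$: it is $u(y)=2^{-1/3}(v^2-v'+s/2)$ with $s=-2^{1/3}y$.

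Formula \eqref{resIII}, and \eqref{resIV} at a fixed distance from the critical speeds, are mKdV analogues of results in \cite{MT}. In $\TT{III}$ we gain only generality: \cite{FLY} states the remainder $\OO(t^{-1})$ under its stronger hypotheses, and we do not recover that bound.
\end{remark}

\begin{remark}
Near a generic branch point our resolvent bounds grow like a power of $t$, so a direct small-norm argument fails. We open the lenses only outside two short intervals, with an error smaller than every power of $t$. The jump left on these intervals is controlled by Proposition \ref{lip}. It says that the potential is a Lipschitz function of the reflection coefficient in the hyperbolic metric, with a constant proportional to the length of the intervals.

Several ingredients are borrowed. These are the $\bar\partial$ deformation \cite{MM,DMM}, the inclusion of all solitons in the global parametrix \cite{BJM}, the positivity behind the vanishing lemma \cite{Zh,MT}, the Hardy space form of the Marchenko equation \cite{VY}, and the exponential representation of Herglotz functions used for reflectionless potentials \cite{Cr}. The behavior of $v(s;\gamma)$ in the joint limit $s\to-\infty$, $\gamma\to1$ is studied in \cite{Bo}, but is not needed below.
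\end{remark}

Section \ref{sec2} sets up the RH problem, and Section \ref{sec3} proves the a priori estimates. The reduction to two short intervals occupies Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} compute the local contributions, and Section \ref{sec7} completes the proof.

\subsection{Notation}
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $u^*(z)=\overline{u(\bar z)}$. The rows of a matrix $M$ are $M_1,M_2$, and its columns are $Me_1,Me_2$. We put
\[
Q(M)=2i\lim_{z\to i\infty}zM_{12}(z).
\]
Boundary values from $\C^\pm$ carry the subscripts $\pm$, and $\Pi_\pm$ are the orthogonal projections of $L^2(\R)$ onto $H^2(\C^\pm)$. The inner product of $L^2$ is linear in the first argument, and $\|\cdot\|$ is its norm. Implicit constants never depend on $x$ or $t$, and $t$ is always large.

\section{Algebro-geometric solutions and a RH problem}\label{sec2}

\subsection{The phase function}
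We denote the cuts by $\Gamma_l$ and call the components of $\Sigma$ bands. Let $w=\prod_{E\in\bE}(z-E)^{1/2}$ be analytic off $\overline\Gamma$ and positive near $+\infty$. Let $f=z+\OO(z^{-1})$ and $g=4z^3+\OO(z^{-1})$ be the odd Abelian integrals with
\begin{equation}\label{fg}
f'=\frac{z^eP_f(z^2)}{w},\qquad g'=\frac{12z^eP_g(z^2)}{w},\qquad \int_{\Gamma_l}df_+=\int_{\Gamma_l}dg_+=0 .
\end{equation}
Here $P_f,P_g$ are monic of degrees $n$ and $n+1$, and $e=1$ for even genus, $e=0$ for odd genus. These functions are $f-f_0$ and $g-g_0$ in \cite{FLY}. Put
\begin{equation}\label{phase}
\theta=-\xi f-g,\qquad \Phi=t\theta,\qquad \Xi=-g'/f' .
\end{equation}
We have $\Im f>0$ in $\C^+$ and on the upper side of $\Gamma$. The functions $\Re f_+$ and $\Re g_+$ are constant on each cut. On $\Sigma$ we have $f'\asymp1+\dist(z,\bE)^{-1/2}$.

On each band we use the coordinate $p=f(z)$, so that $\partial_p\Phi=t(\Xi-\xi)$. A thin rectangle $\{p+iy:0<y<y_0\}$ over a band corresponds to a subset of $\C^+$, and its vertical sides lie on $\Gamma$. Near $E\in\bE$ we write $k=f(z)-f(E)$. Then $z$ is an even analytic function of $k$ with $z''(0)\ne0$, and $\Phi-\Phi(E)$ is odd in $k$.

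\begin{lemma}\label{vel}
The function $\Xi$ is even and strictly decreasing on $\Sigma\cap[0,\infty)$, and $\Xi'(z)/z<0$ on $\Sigma$. As a function of $p$, its critical points are exactly the points $\pm E_j$, and they are nondegenerate. At infinity, $\Xi=-12p^2+\OO(1)$.
\end{lemma}

\begin{proof}
By \eqref{fg}, each interval $(E_{2l}^2,E_{2l+1}^2)$ contains a zero $y_l^f$ of $P_f$ and a zero $y_l$ of $\xi P_f+12P_g$. Hence
\[
\xi-\Xi(z)=12(z^2-y_*)\prod_{l=1}^n\frac{z^2-y_l}{z^2-y_l^f}
\]
with $y_*$ real, and the product is positive on $\Sigma$. The choice $\xi=\Xi(z_1)$, $z_1\in\Sigma$, forces $y_*=z_1^2$. The assertions follow.
\end{proof}

\subsection{A basic RH problem}
For $|\rho|\le1$ and $D>0$ put
\[
V(\rho,D)=\begin{pmatrix}(1-|\rho|^2)/D&\rho\\-\bar\rho&D\end{pmatrix},\qquad V^+(\rho)=V(\rho,1),\quad V^-(\rho)=V(\rho,1-|\rho|^2).
\]
Fix a finite set $\Lambda\subset\Gamma$. The \emph{discrete data} $(\alpha,c)$ consist of a real phase $\alpha_l$ for each cut and a number $c_\lambda>0$ for each $\lambda\in\Lambda$. For $z\in\overline{\Gamma_l}$ we also write $\alpha_z=\alpha_l$.

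\begin{RHP}\label{RH}\hfill
\begin{itemize}
\item $(M-I)\prod_{\lambda\in\Lambda}\frac{z-\lambda}{z\pm i}$ belongs to $H^2(\C^\pm)$.
\item $M_+=M_-V$ on $\Sigma$, and $M_+=M_-\left(\begin{smallmatrix}0&-ie^{i\alpha_l}\\-ie^{-i\alpha_l}&0\end{smallmatrix}\right)$ on $\Gamma_l$.
\item At $\lambda\in\Lambda$ the column $M_+e_2$ is regular, and $\Res_\lambda M_+e_1=-c_\lambda e^{-i\alpha_\lambda}M_+(\lambda)e_2$.
\end{itemize}
\end{RHP}

For two solutions $M,M'$, the product $M\adj M'$ has neither jumps nor poles, so it equals $I$. Thus a solution is unique, $\det M=1$, and $M=\sigma_1M^*\sigma_1$. We call the data \emph{symmetric} if, under $z\mapsto-z$, the phases change sign, $\Lambda,c,D$ are invariant, and $\rho$ becomes $-\bar\rho$. In that case
\begin{equation}\label{sym}
M(z)=\sigma_2M(-z)\sigma_2=\sigma_3\overline{M(-\bar z)}\sigma_3,\qquad Q(M)\in i\R .
\end{equation}
All data derived from $q$ below are symmetric.

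We use the following known fact; see \cite{KS} and \cite[Section 3.1]{FLYZ}. For $V=I$, $\Lambda=\emptyset$ and every real $\alpha$, there is a solution $N^0(z;\alpha)$ given by theta functions. It is real-analytic and $2\pi$-periodic in $\alpha$. Together with its $\alpha$-derivatives, it is $\OO(1+\dist(z,\bE)^{-1/4})$. The background is
\[
q^{(AG)}=Q\big(N^0(\cdot\,;\alpha(x,t))\big),\qquad \alpha_l(x,t)=\alpha_l^0+2\Re\Phi_+|_{\Gamma_l},
\]
with symmetric phases $\alpha^0$. The spectral problem is
\begin{equation}\label{dirac}
\psi_x=(-iz\sigma_3+U(q))\psi,\qquad U(q)=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}.
\end{equation}
Solutions $\psi,\tilde\psi$ with parameters $z,\tilde z$ satisfy
\begin{equation}\label{wron}
\partial_x\det(\psi,\tilde\psi)=-i(z-\tilde z)\,\psi^T\sigma_1\tilde\psi .
\end{equation}
For $E\in\bE$, let $\varepsilon_E=1$ if $E$ is the right endpoint of its cut, and $\varepsilon_E=-1$ otherwise. Thus $\varepsilon_{E_j}=\varepsilon_j$. Put $\eta=\varepsilon_Ee^{i\alpha_E}$, and let $\varpi=(f')^{-1/2}$ be positive on the bands.

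\begin{lemma}\label{lemN}
For $V=I$, RH problem \ref{RH} has a solution $N(z;\alpha,c)$ with the following properties.
\begin{itemize}
\item[(i)] Away from $\Lambda$, the matrix $N$ and its first derivatives in $(\alpha,\log c)$ are $\OO(1+\dist(z,\bE)^{-1/4})$, uniformly in $(\alpha,c)$. It extends continuously to $c\in[0,\infty]^\Lambda$.
\item[(ii)] Near $E\in\bE$ we have $\varpi N=(\bar\eta\,n(-k),\,n(k))$. The column $n$ is analytic and uniformly bounded in a fixed disk, and $|n_1(0)|=|n_2(0)|\ne0$.
\item[(iii)] Along the flow
\begin{equation}\label{flow}
\alpha_l\mapsto\alpha_l-2y\Re f_+|_{\Gamma_l},\qquad c_\lambda\mapsto c_\lambda e^{-2y\Im f_+(\lambda)},
\end{equation}
the matrix $Ne^{-iyf\sigma_3}$ solves \eqref{dirac} in $y$ with the real-analytic potential $Q(N)$. This remains true for $c\in[0,\infty]^\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Along \eqref{flow}, the jump and residue conditions for $Ne^{-iyf\sigma_3}$ do not depend on $y$. Liouville's theorem therefore gives \eqref{dirac} whenever $N$ exists and is smooth in $y$. In particular, this applies to $N^0$.

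Let $\psi_\lambda(y)$ be the second column of $N^0_+e^{-iyf_+\sigma_3}$ at $z=\lambda$. It decays as $y\to+\infty$, and $\sigma_1\psi_\lambda=-ie^{i\alpha_\lambda}\bar\psi_\lambda$. Define
\[
Ne_i=N^0e_i+\sum_{\lambda}\frac{e^{-i\alpha_\lambda}\det(N^0e_i,\psi_\lambda(0))}{z-\lambda}\,u_\lambda,\qquad i=1,2,
\]
with columns $u_\lambda$ to be chosen. By \eqref{wron},
\[
N_+(\lambda')e_2=\psi_{\lambda'}(0)+\sum_\lambda u_\lambda\mathcal G_{\lambda\lambda'},\qquad \mathcal G_{\lambda\lambda'}=\int_0^\infty\psi_\lambda^\dagger\psi_{\lambda'}\,dy .
\]
The residue conditions become $(u_\lambda)_\lambda=-(\psi_\lambda(0))_\lambda\,(\operatorname{diag}c^{-1}+\mathcal G)^{-1}$. The Gram matrix $\mathcal G$ is positive definite, and it is analytic and periodic in $\alpha$. This proves existence, (i) and (iii).

On the cut near $E$ we have $\varpi_+=i\varepsilon_E\varpi_-$ and $k_-=-k_+$. Hence the jump condition says that $n(k)=\varpi Ne_2$ and $n(-k)=\eta\varpi Ne_1$ define one analytic function on a punctured disk. It is bounded by (i). Since $\bar\eta\det(n(-k),n(k))=z'(k)$ has a simple zero, $n(0)\ne0$. Finally, $N=\sigma_1N^*\sigma_1$ gives
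\begin{equation}\label{nsym}
\sigma_1\overline{n(k)}=\bar\eta\,n(-k),\qquad k\in\R,
\end{equation}
and therefore $|n_1(0)|=|n_2(0)|$.
\end{proof}

\subsection{The Jost functions}
As in \cite[Section 2.3]{FLY}, let $\Psi^\pm=\mu^\pm e^{i\Phi\sigma_3}$ be the solutions of \eqref{dirac} with $\mu^\pm-N^0(\cdot\,;\alpha(x,t))\to0$ as $x\to\pm\infty$. The usual Volterra iteration, which does not need compact support, gives the following facts.

The columns $\mu^-e_1,\mu^+e_2$ are analytic in $\C^+$ and continuous up to $\R\setminus\bE$. They satisfy $(\mu^-e_1,\mu^+e_2)=I+\OO(z^{-1})$ at infinity. The other two columns behave likewise in $\C^-$. The matrices $\mu^\pm$ inherit the symmetries of $N^0$ and its column relations on $\Gamma$. Both $\Psi^\pm$ solve the $t$-part of the Lax pair, so $S=(\Psi^-)^{-1}\Psi^+$ is independent of $(x,t)$. The entry $S_{22}=S_{11}^*=\det(\mu^-e_1,\mu^+e_2)$ is real on $\Gamma$, and $|S_{22}|^2-|S_{12}|^2=1$ on $\Sigma$. Put
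\[
r=\frac{S_{12}}{S_{11}},\qquad \tilde r=\frac{S_{12}}{S_{22}},\qquad \ell=\log(1-|r|^2)=-2\log|S_{22}| .
\]

\begin{proposition}\label{scat}
Let $\eta^0=\varepsilon_Ee^{i\alpha^0_E}$.
\begin{itemize}
\item[(i)] The functions $r,\tilde r$ are smooth in $p$ on each closed band, and they decay rapidly with all derivatives. Near $E\in\bE$, each of $r/\eta^0$ and $\tilde r/\eta^0$ extends to a smooth function $R$ with $R(-k)=\overline{R(k)}$.
\item[(ii)] Near $E$ in $\overline{\C^+}$ there are two possibilities. In the generic case, $|S_{22}|\asymp|k|^{-1}$ and $r(E)=-\tilde r(E)=\eta^0$. In the resonant case, $|S_{22}|\asymp1$.
\item[(iii)] The zeros of $S_{22}$ are simple and form a finite set $\Lambda\subset\Gamma$. Define $M=(\mu^-e_1/S_{22},\,\mu^+e_2)$ in $\C^+$, and $M=\sigma_1M^*\sigma_1$ in $\C^-$. Then $q=Q(M)$, and $M$ solves RH problem \ref{RH} with $V=V^+(re^{2i\Phi})$, phases $\alpha(x,t)$, and
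\[
c_\lambda(x,t)=\|\Psi^+_+(\lambda;\cdot,0)e_2\|^{-2}e^{2\Im\Phi_+(\lambda)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lemN}(ii), the column $n^+=\varpi\mu^+e_2$ satisfies near $E$ the equation
\[
n^+(k;x)=n(k;x)-\int_x^\infty\mathsf K(x,y;k)\,U(q-q^{(AG)})(y)\,n^+(k;y)\,dy,
\]
where
\[
\mathsf Ku=\frac{\bar\eta(y)}{z'(k)}\Big[e^{2ik(y-x)}n(-k;x)\det(u,n(k;y))-n(k;x)\det(u,n(-k;y))\Big].
\]
The bracket vanishes at $k=0$. Hence $\partial_k^l\mathsf K=\OO((1+y-x)^{l+1})$ for $\Im k\ge0$. Iterating as in \cite{DT}, we find that $n^+$ is smooth on a closed upper half-disk. The column $\eta\varpi\mu^+e_1$ solves the same equation with $-k$ in place of $k$. The argument for $\mu^-$ is the same, on a lower half-disk. Thus $\varpi\mu^\pm=(\bar\eta n^\pm(-k),n^\pm(k))$, and $n^\pm$ obey \eqref{nsym}. At $x=t=0$,
\[
z'(k)S_{12}=\det(n^+(k),n^-(k)),\qquad z'(k)S_{22}=\bar\eta\det(n^-(-k),n^+(k)),
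\]
and $z'(k)S_{11}=\bar\eta\det(n^+(-k),n^-(k))$. If $\det(n^+(0),n^-(0))\ne0$, we are in the generic case. Otherwise these three entries of $S$ are smooth in $k$, and $|S_{22}(E)|\ge1$. This proves (ii) and the local part of (i).

For large real $z$, the substitution $\psi=N^0\phi$ gives $\phi_x=(-if\sigma_3+\mathcal U)\phi$, with $\mathcal U$ Schwartz in $x$ and analytic in $1/z$. Hence all $z$-derivatives of $S$ are bounded near infinity. A substitution $\phi=(I+X)\tilde\phi$, where $X$ is off-diagonal and $if[\sigma_3,X]$ is the off-diagonal part of $\mathcal U$, makes that part smaller by a factor $1/z$. Repeating this gives $S_{12}=\OO(z^{-A})$ for all $A$. Interpolation gives the same decay for its derivatives.

Zeros of $S_{22}$ are eigenvalues of a self-adjoint operator, so they lie in $\Gamma$. By (ii) they do not accumulate. At a zero $\lambda$, write $\Psi^-e_1=b_\lambda\psi$ with $\psi=\Psi^+e_2$, using upper boundary values. From \eqref{wron} and $\sigma_1\psi=-ie^{i\alpha^0_\lambda}\bar\psi$ we obtain
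\[
S_{22}'(\lambda)=-ib_\lambda\int_\R\psi^T\sigma_1\psi\,dx=-b_\lambda e^{i\alpha^0_\lambda}\|\psi\|^2 .
\]
This gives simplicity and the residue condition. The jump on $\Sigma$ is the relation $\Psi^+=\Psi^-S$. Finally, $M=\OO(|z-E|^{-1/4})$ in both cases of (ii), and $q=Q(M)$ follows from \eqref{dirac} as $z\to i\infty$.
\end{proof}

The real constants in \eqref{resI} are
\begin{equation}\label{gammaj}
\gamma_j=e^{-i\alpha^0_{E_j}}r(E_j)\quad(j\text{ odd}),\qquad \gamma_j=e^{-i\alpha^0_{E_j}}\tilde r(E_j)\quad(j\ge2\text{ even}).
\end{equation}

\subsection{The modulated solution}\label{secdelta}
Let $\vartheta$ be a real function on $\Sigma$ with bounded support and $|\vartheta|\lesssim1+|\ell|$. Put
\[
\delta[\vartheta](z)=\frac{w(z)}{2\pi i}\left(\int_\Sigma\frac{\vartheta(y)\,dy}{w(y)(y-z)}+\sum_l\int_{\Gamma_l}\frac{i\delta_l\,dy}{w_+(y)(y-z)}\right).
\]
The real constants $\delta_l$ are fixed by $\delta(\infty)=0$. This linear system is nonsingular, because a nonzero polynomial of degree at most the genus cannot vanish in every cut. We have $\delta^*=-\delta$, $\Re\delta_+=\vartheta/2$ on $\Sigma$, and $\Im\delta_+=\delta_l/2$ on $\Gamma_l$. Moreover,
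\begin{equation}\label{dsize}
|\delta_l|+|\Re\delta_+(\lambda)|\lesssim\int_\Sigma|\vartheta|f'\,dz .
\end{equation}
In $\C^+$, the function $\Re\delta$ is the Poisson integral of $\vartheta/2$ for the domain $\C\setminus\Sigma$. Suppose that $\ell\le\vartheta\le0$. Then Proposition \ref{scat}(ii) and the maximum principle give, in $\C^+$ near $\Sigma$ and uniformly in $\vartheta$,
\begin{equation}\label{dbound}
|S_{22}|^{-1}\lesssim|e^{\delta}|\le1 .
\end{equation}
Near a branch point, $|e^\delta|\asymp1$ if $\vartheta=0$ there, and $|S_{22}e^\delta|\asymp1$ if $\vartheta=\ell$ there.

Right multiplication by $e^{-\delta\sigma_3}$ changes the data of RH problem \ref{RH} according to
\begin{equation}\label{conj}
(\alpha_l,\ c_\lambda,\ \rho,\ D)\longmapsto\big(\alpha_l+\delta_l,\ c_\lambda e^{-2\Re\delta_+(\lambda)},\ \rho e^{2i\Im\delta_+},\ De^{\vartheta}\big).
\end{equation}
Let $N[\vartheta]$ be the matrix of Lemma \ref{lemN} whose discrete data arise from $(\alpha(x,t),c(x,t))$ by \eqref{conj}. We define
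\[
I_\xi=\{z\in\Sigma:\Xi(z)>\xi\},\qquad N^{[\xi]}=N[\ell\mathbf 1_{I_\xi}],\qquad q^{[\xi]}=Q(N^{[\xi]}).
\]

\begin{lemma}\label{var}
With $N=N[\vartheta_0+\tau\vartheta]$, we have $\partial_\tau Q(N)=\frac2\pi\int_\Sigma\vartheta N_{11}N_{12}\,dz$.
\end{lemma}

\begin{proof}
By \eqref{dsize} and density, we may take $\vartheta$ smooth and supported away from $\bE$. The discrete data of $X=Ne^{\tau\delta[\vartheta]\sigma_3}$ do not depend on $\tau$. Hence $X_\tau X^{-1}$ is analytic off $\Sigma$, vanishes at infinity, and has the additive jump $\vartheta N\sigma_3N^{-1}$. Now apply the Plemelj formula and $(N\sigma_3N^{-1})_{12}=-2N_{11}N_{12}$.
\end{proof}

\section{A priori estimates}\label{sec3}
In this section $N=N(\cdot\,;\alpha,c)$, and all constants are uniform in $(\alpha,c)$. The arguments also apply to the \emph{flat case} $\Gamma=\emptyset$, $N=I$, $f=z$.

\subsection{A self-adjoint integral equation}
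Let $\mathcal Y$ be the space of rows $Y$ such that $Y\prod_\lambda\frac{z-\lambda}{z\pm i}\in H^2(\C^\pm)$ and the conditions of RH problem \ref{RH} hold on $\Gamma$ and at $\Lambda$. On $\Sigma$ put
\[
F^+(Y)=(Y_{1,-},Y_{2,+}),\qquad F^-(Y)=(Y_{1,+},Y_{2,-}).
\]
Consider the function equal to $Y_2Y_2^*$ in $\C^+$ and to $-Y_1Y_1^*$ in $\C^-$. It continues meromorphically across $\Gamma$, with residue $ic_\lambda|Y_{2,+}(\lambda)|^2$ at $\lambda$. Cauchy's theorem gives
\begin{equation}\label{energy}
\langle F^+(Y),F^-(Y)\rangle=-2\pi\sum_\lambda c_\lambda|Y_{2,+}(\lambda)|^2\le0 .
\end{equation}
For a row $u\in L^2(\Sigma)$ define
\begin{equation}\label{cauchy}
\mathcal Cu(z)=-\frac1{2\pi i}\int_\Sigma\frac{u(y)\sigma_3N(y)^{-1}N(z)}{y-z}\,dy .
\end{equation}
Splitting $n$ into its even and odd parts shows that, near $E$, the matrix $N$ is the product of an invertible analytic matrix, $\operatorname{diag}(\varpi^{-1},k\varpi^{-1})$, and a constant matrix. The Cauchy transform is bounded for the weights $|z-E|^{\pm1/2}$. Hence $\mathcal Cu\in\mathcal Y$ and $\|F^\pm(\mathcal Cu)\|\lesssim\|u\|$. By the Plemelj formula and \eqref{energy}, $\mathcal Cu$ is the unique $Y\in\mathcal Y$ with $F^+(Y)-F^-(Y)=u$.

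Put $P^\pm u=\pm F^\pm(\mathcal Cu)$. Then $P^++P^-=1$, and $\langle P^+u,P^-u\rangle\ge0$ by \eqref{energy}. Therefore $P^\pm$ are self-adjoint and
\begin{equation}\label{P}
\|P^\pm u\|^2\le\langle P^\pm u,u\rangle .
\end{equation}
Let $Bu=(\bar\rho u_2,\rho u_1)$; this operator is self-adjoint. For a row of $M$, the jump condition with $V^\pm(\rho)$ reads $F^+-F^-=BF^\pm$. So RH problem \ref{RH} \emph{of type} $\pm$, that is, with $V=V^\pm(\rho)$, is equivalent to
\begin{equation}\label{inteq}
M_i=N_i+\mathcal CBF_i,\qquad F_i=N_i\pm P^\pm BF_i,\qquad i=1,2,
\end{equation}
where $F_i=F^\pm(M_i)$.

We call $\rho$ \emph{$\kappa$-coercive} for the given type if $|\langle Bh,h\rangle|\le(1-\kappa)\|h\|^2$ for all $h$ in the range of $P^\pm$. Then $\tau\rho$ is also $\kappa$-coercive for $0\le\tau\le1$. By \eqref{P},
\begin{equation}\label{coer}
h=\pm P^\pm(Bh+u)\quad\Longrightarrow\quad\kappa\|h\|^2\le|\langle u,h\rangle| .
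\end{equation}
The continuity method in $\tau$ now shows that $1\mp P^\pm B$ has an inverse of norm at most $2/\kappa$. In particular, the RH problem is solvable.

\begin{lemma}\label{lemco}
Let $|\rho|\le|r|$ and let $k_*>0$ be small. Suppose that at each generic branch point, on the part $|k|\le k_*$ of the band, either $\rho=0$ or $|\rho\mp\eta|\le\frac12$. Then $\rho$ is $\kappa$-coercive for type $\pm$, with $\kappa\gtrsim k_*^2$.
\end{lemma}

\begin{proof}
Choose $z_l\in\Gamma_l$ and put
\[
\mathfrak b(z)=\exp\Big(\frac1\pi\int_\R\frac{\phi(y)\,dy}{y-z}\Big)\prod_l\frac{z-z_l}{z+i}\prod_\lambda\Big(\frac{z-\lambda}{z+i}\Big)^2,\qquad z\in\C^+ .
\]
Choose the real function $\phi\in C_c^\infty$ so that $e^{\pm i\alpha_l}\mathfrak b/(z-z_l)\ge0$ on $\overline{\Gamma_l}$. Then $\mathfrak b$ is uniformly bounded and Lipschitz, and $|\mathfrak b(E)|\asymp1$.

Let $Y\in\mathcal Y$. For type $+$, the function $\mathfrak bY_2Y_1^*$ lies in $H^1(\C^+)$ and is imaginary on $\Gamma$. For type $-$, the same holds for $\mathfrak bY_1Y_2^*$. So the real part of its integral over $\Sigma$ vanishes. Put $\mathfrak b^\sharp=\bar{\mathfrak b}$ for type $+$, and $\mathfrak b^\sharp=-\mathfrak b$ for type $-$. It follows that $\langle Bh,h\rangle=2\Re\int\rho h_1\bar h_2$ is unchanged when $\rho$ is replaced by $\rho-\tau\mathfrak b^\sharp$, $\tau\in\R$.

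We have $\mathfrak b^\sharp(E)=\pm|\mathfrak b(E)|\eta$. Hence $1-|\rho-\tau\mathfrak b^\sharp|\gtrsim\tau$ on the sets $|k|\le k_*$ at generic branch points, for small $\tau>0$. Elsewhere $1-|\rho|\gtrsim k_*^2$ by Proposition \ref{scat}. Take $\tau$ to be a small multiple of $k_*^2$.
\end{proof}

\subsection{Reflection coefficients with small support}
Let $J=J_1\cup(-J_1)$, where $J_1\subset\Sigma$ is a bounded interval, and put $|J|_f=\int_Jf'\,dz$. Let $\rho$ be coercive and supported in $J$. Since $\sigma_3N^{-1}=N^\dagger\sigma_3$ on $\Sigma$, formula \eqref{inteq} gives
\begin{equation}\label{recon}
Q(M)=Q(N)-\frac1\pi W_{12}[\rho],\qquad W_{ii'}[\rho]=\langle BF_i,N_{i'}\rangle .
\end{equation}

\begin{lemma}\label{herg}
We have $\int_J(1-|\rho|)|F_i|^2dz\lesssim|J|_f$, with a constant independent of $\rho$, $\kappa$ and $J$.
\end{lemma}

\begin{proof}
Let $Y=M_i$ and $Z=Y_1Y_1^*+Y_2Y_2^*$ in $\C^+$. The boundary value $Z_+$ is imaginary on $\Gamma$ and positive on $\Sigma\setminus J$. On $J$,
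\[
\Re Z_+=\Re\big(F^+(Y)\cdot\overline{F^-(Y)}\big)\ge(1-|\rho|)|F_i|^2 .
\]
Moreover, $Z-1-\sum_\lambda2ic_\lambda|Y_{2,+}(\lambda)|^2/(z-\lambda)$ lies in $H^1+H^2$, and the polar terms have nonnegative real part. Hence $\Re Z$ dominates the Poisson integral of $\Re Z_+\ge0$. In particular $|\arg Z|\le\pi/2$. Since $Z(i\infty)=1$,
\[
\log Z(z)=\frac1\pi\int_{\Gamma\cup J}\frac{\arg Z_+(y)}{y-z}\,dy .
\]
Let $x_*$ be the midpoint of $J_1$, let $h$ be its length, and put $z_*=x_*+ih$. Only one cut can be close to $x_*$, and it lies on one side of $x_*$. Therefore
\[
\log|Z(z_*)|\le\frac12\int_{\Gamma\cup J}\frac{|y-x_*|\,dy}{(y-x_*)^2+h^2}\le\frac12\log^+\frac1{\dist(z_*,\bE)}+\OO(1).
\]
This means $|Z(z_*)|\lesssim\inf_{J_1}f'$. Consequently $\int_{J_1}\Re Z_+\lesssim h\Re Z(z_*)\lesssim|J|_f$. The interval $-J_1$ is treated in the same way.
\end{proof}

\begin{proposition}\label{lip}
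Let $\rho,\rho_0,\rho_1$ be supported in $J$, and let $d_{\mathbb D}$ be the hyperbolic distance in the unit disk.
\begin{itemize}
\item[(i)] If $\|\rho_0\|_\infty,\|\rho_1\|_\infty<1$, then $|W[\rho_1]-W[\rho_0]|\lesssim|J|_f\,\|d_{\mathbb D}(\rho_0,\rho_1)\|_\infty$.
\item[(ii)] If $\rho$ is $\kappa$-coercive and $0\le\tau\le1$, then
\[
|W[\rho]|\lesssim|J|_f\log\frac2\kappa,\qquad |W[\rho]-W[\tau\rho]|\lesssim\frac{1-\tau}\kappa\,|J|_f\log\frac2\kappa .
\]
\end{itemize}
\end{proposition}

\begin{proof}
On $L^2(J)$ we have $W_{ii'}=\langle B(1\mp P^\pm B)^{-1}N_i,N_{i'}\rangle$. Since $B$ and $P^\pm$ are self-adjoint, differentiation along a path of coefficients gives
\begin{equation}\label{dW}
\dot W_{ii'}=\langle\dot BF_i,F_{i'}\rangle .
\end{equation}
Along the pointwise geodesics from $\rho_0$ to $\rho_1$ we have $|\dot\rho|\lesssim(1-|\rho|)\,d_{\mathbb D}(\rho_0,\rho_1)$. So (i) follows from Lemma \ref{herg}.

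For (ii), use the path $\tau\rho$ and note that $\|N_i\|^2_{L^2(J)}\lesssim|J|_f$. Lemma \ref{herg} and the resolvent bound give
\[
\|F_i\|_{L^2(J)}^2\lesssim|J|_f\min\{(1-\tau)^{-1},\kappa^{-2}\}.
\]
Integrating \eqref{dW} yields the first estimate. Next apply \eqref{coer} to $h=F_i-N_i$ and $u=BN_i$. This gives
\[
\kappa\|h\|^2\le|W_{ii}|+\|N_i\|^2_{L^2(J)}\lesssim|J|_f\log(2/\kappa)
\]
along the whole path. Integrating \eqref{dW} from $\tau$ to $1$ yields the second estimate.
\end{proof}

\section{Reduction to two short intervals}\label{sec4}
Fix an integer $A\ge20$ and put $A_1=6A+2$. Set
\[
T=t+|x|,\qquad m=\lceil A_1\log T\rceil,\qquad K=(m/t)^{1/3},\qquad d=\min_j|\xi-\xi_j| .
\]

\subsection{The cutoff}
There is an absolute constant $C_0\ge1$ with the following property \cite[Theorem 1.4.2]{Ho}. For all $m$ and $L$, a smooth function with values in $[0,1]$ can pass from $1$ to $0$ on an interval of length $L$ while satisfying
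\begin{equation}\label{ehr}
|\partial_p^l\chi|\le(C_0m/L)^l,\qquad l\le m+1 .
\end{equation}
Let $C_1$ be a large constant. We choose $L$ and an even cutoff $\chi$ on $\Sigma$ that satisfies \eqref{ehr} and
\begin{equation}\label{nonst}
|\partial_p\Phi|=t|\Xi-\xi|\ge C_1m/L\qquad\text{on }\supp(1-\chi).
\end{equation}
It suffices to describe $\chi$ for $z\ge0$. Distances are measured in the variable $p$ within one band, and $\chi=0$ on the other bands. The large constant $C_2$ is fixed in case (b).

\smallskip
\emph{Case (a): $\sqrt d\le C_2K$.} Here $T\asymp t$. Let $d=|\xi-\xi_j|$ and $L=K$. Take $\chi=1$ within distance $C_3K$ of $E_j$, and $\chi=0$ beyond distance $(C_3+1)K$. By Lemma \ref{vel}, \eqref{nonst} holds if $C_3$ is large in terms of $C_1$ and $C_2$.

\smallskip
\emph{Case (b): $\sqrt d>C_2K$.} Put $L=(m/(t\sqrt d))^{1/2}$. Then $L\le C_2^{-3/2}\sqrt d$, and \eqref{nonst} reads $|\Xi-\xi|\ge C_1L\sqrt d$. If $\xi\notin\Xi(\Sigma)$, then $|\Xi-\xi|\ge d$ on $\Sigma$, and we take $\chi=0$.

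Otherwise $\xi=\Xi(z_0)$ with $z_0>0$. By Lemma \ref{vel}, $z_0$ is at distance $\gtrsim\sqrt d$ from the critical points, and on its band
\[
|\Xi-\xi|\gtrsim\sqrt d\,\min\{|p-f(z_0)|,\sqrt d\}.
\]
On the other bands $|\Xi-\xi|\ge d$. Take $\chi=1$ within distance $C_4L$ of $z_0$, and $\chi=0$ beyond distance $(C_4+1)L$. Choose first $C_4$ and then $C_2$ large. Then \eqref{nonst} holds, and $\chi=0$ within distance $L$ of the critical points.

\smallskip
In both cases $\chi$ is constant near each branch point. Since $T\asymp t(1+d)$, we have
\[
T^{-2/3}\le L\le\min\{K,T^{-1/5}\}.
\]
The set $J=\supp\chi$ is empty or of the form considered in Section \ref{sec3}, with $|J|_f\lesssim L$. We take $C_2$ so large that $\TT I$, $\TT{II}$, $\TT0$ and $\TT V$ fall under case (a).

\subsection{Opening the lenses}
Put $\chi_{\rm in}=(1-\chi)\mathbf 1_{I_\xi}$ and $\chi_{\rm out}=1-\chi-\chi_{\rm in}$. Write $[u]_l=\sum_{l'\le l}u^{(l')}(p)(iy)^{l'}/l'!$. Let $y_0=L/(e^2C_0)$, and let $\varphi$ be smooth with $\varphi=1$ on $[0,\frac12]$ and $\varphi=0$ on $[1,\infty)$. On the rectangles over the bands define
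\[
h_{\rm out}=\varphi(y/y_0)[\chi_{\rm out}]_m[\bar r]_{A_1}e^{-2i\Phi},\qquad
h_{\rm in}=\varphi(y/y_0)[\chi_{\rm in}]_m[\tilde r]_{A_1}e^{2i\Phi},
\]
and extend both functions by zero to $\C^+$.

\begin{lemma}\label{ext}
Both functions $h$ are uniformly bounded, and in the variable $p+iy$
\begin{equation}\label{dbar}
|\bar\partial h|\lesssim T^{-A}y^Ae^{-|\partial_p\Phi(p)|y/2}(1+p^2)^{-1}.
\end{equation}
On $\Gamma_l$, the functions $e^{i\alpha_l(x,t)}h_{\rm out}$ and $e^{-i\alpha_l(x,t)}h_{\rm in}$ are real.
\end{lemma}

\begin{proof}
We have $\Im\Phi(p+iy)=y\,\partial_p\Phi(p)+\OO(ty^3)$ and $ty_0^2\le m/L$. By \eqref{nonst}, the exponential factor is at most $e^{-|\partial_p\Phi|y}$ on the support of $h$. By \eqref{ehr}, both cutoffs satisfy
\[
|[\chi_\bullet]_m|\le e^{C_0my/L},\qquad |\bar\partial[\chi_\bullet]_m|\le\frac{C_0m}L\,e^{-m}(y/y_0)^m .
\]
The $\bar\partial$-derivative of the amplitude is $\OO(y^{A_1}(1+p^2)^{-1})$.

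For large $C_1$ we have $C_0m/L\le|\partial_p\Phi|/4$. Also $e^{-|\partial_p\Phi|y/4}\le e^{-m}$ for $y\ge y_0/2$, which is the only range where $\varphi'\ne0$. Now \eqref{dbar} follows from $e^{-m}\le T^{-A_1}$ and $T^{-1}\le y_0\le T^{-1/5}$. The reality statement follows from $R(-k)=\overline{R(k)}$ in Proposition \ref{scat}(i).
\end{proof}

The same proof gives \eqref{dbar}, without its last factor, for a constant amplitude and a real quadratic or cubic phase satisfying \eqref{nonst} and $\partial_p^3\Phi=\OO(t)$. We shall use this for the model problems.

Define
\begin{equation}\label{G}
G=\begin{pmatrix}1&-h_{\rm in}S_{22}^2\\h_{\rm out}&1\end{pmatrix}\ \text{ in }\C^+,\qquad G=\sigma_1G^*\sigma_1\ \text{ in }\C^- .
\end{equation}
The supports of $h_{\rm in}$ and $h_{\rm out}$ are disjoint. Let $M$ be the matrix of Proposition \ref{scat}. By the reality statement, $MG$ has the same jumps on $\Gamma$ as $M$. It has the same residue conditions, because $G=I$ near $\Lambda$. On $\Sigma$ we have $\tilde rS_{22}^2=r/(1-|r|^2)$, and multiplication shows that the jump of $MG$ is
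\[
V\big(\chi re^{2i\Phi},\,e^{(\ell_\chi-\ell)\mathbf 1_{I_\xi}}\big),\qquad\ell_\chi=\log(1-\chi^2|r|^2).
\]

We use type $\varepsilon_j$ in case (a), and type $+$ in case (b). Accordingly, let $\delta=\delta[\vartheta^\pm]$ with
\[
\vartheta^+=(\ell-\ell_\chi)\mathbf 1_{I_\xi},\qquad\vartheta^-=\vartheta^++\ell_\chi .
\]
Then $\ell\le\vartheta^\pm\le0$, and $\vartheta^\pm=\ell\mathbf 1_{I_\xi}$ off $J$. In case (a), our choice of type gives $\vartheta^\pm=\ell\mathbf 1_{I_{\xi_j}}$ almost everywhere.

By \eqref{conj}, the matrix $M^{(1)}=MGe^{-\delta\sigma_3}$ has the discrete data of $N[\vartheta^\pm]$. Its jump on $\Sigma$ is $V^\pm(\rho^\flat)$, where
\[
\rho^\flat=\chi re^{2i\Phi+2i\Im\delta_+}.
\]

Consider case (a) with $j\ge1$, and let $\Gamma_l$ be the cut ending at $E_j$. Put $\mathsf U=e^{2\delta-i\delta_l}$ for odd $j$, and $\mathsf U=S_{22}^2e^{2\delta-i\delta_l}$ for even $j$. Near $E_j$ we have $|\mathsf U|\asymp1$. Moreover, $\mathsf U$ is unimodular on the band and positive on the cut. By reflection, $\log\mathsf U$ is an odd analytic function of $k$. Since $\rho^\flat$ equals $\chi r\mathsf Ue^{2i\Phi+i\delta_l}$ or $\chi\tilde r\mathsf Ue^{2i\Phi+i\delta_l}$, respectively, we obtain
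\begin{equation}\label{edge}
\bar\eta\rho^\flat=\varepsilon_j\chi R_j(k)e^{2i(\Phi-\Phi(E_j))},\qquad R_j(-k)=\overline{R_j(k)},\qquad R_j(0)=\gamma_j .
\end{equation}
Here $\eta$ refers to the new phases, and $R_j$ is smooth and independent of $(x,t)$.

Lemma \ref{lemco}, with $k_*$ a small multiple of $1/T$, thus applies in all cases to $\rho^\flat$, and also to $re^{2i\Phi}$. Both are coercive with $\kappa\gtrsim T^{-2}$. Let $M^\flat$ be the solution of RH problem \ref{RH} with the data of $M^{(1)}$.

\subsection{Error estimate}
\begin{proposition}\label{red}
Uniformly in $x\in\R$,
\[
q=Q(M^\flat)+\OO(T^{4-A})=Q(N[\vartheta^\pm])-\frac1\pi W_{12}[\rho^\flat]+\OO(T^{4-A}).
\]
\end{proposition}

\begin{proof}
Near each branch point, either $\chi_{\rm in}=0$ and $\vartheta^\pm=0$, or $\chi_{\rm out}=0$ and $\vartheta^\pm=\ell$. In the first situation $Ge^{-\delta\sigma_3}$ is bounded. In the second, in $\C^+$,
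\[
M^{(1)}=\Big(\mu^-e_1,\frac{\mu^+e_2}{S_{22}}\Big)\begin{pmatrix}1&-h_{\rm in}\\0&1\end{pmatrix}(S_{22}e^\delta)^{-\sigma_3}.
\]
In both, $M^{(1)}=\OO(|z-E|^{-1/4})$.

Let $\mathcal E=M^{(1)}\adj M^\flat$. It has no poles, and its two boundary values on $\R$ are attained in $L^1_{\rm loc}$ and coincide. Hence its distributional $\bar\partial$-derivative is $M(\bar\partial G)e^{-\delta\sigma_3}\adj M^\flat$. Also $\mathcal E\to I$ at infinity.

On the rectangles we have $\dist(z,\Sigma)\gtrsim y^2$. So \eqref{cauchy}, \eqref{inteq} and \eqref{coer} give $|M|+|M^\flat|\lesssim T^2y^{-3}$. By Proposition \ref{scat}(ii) and \eqref{dbound}, $|S_{22}|+|e^{\pm\delta}|\lesssim y^{-1}$. Passing from $p+iy$ to $z$ costs at most one more factor $y^{-1}$. Lemma \ref{ext} now shows that $\bar\partial\mathcal E$ is $\OO(T^{4-A})$ in $L^1\cap L^\infty(\C)$.

By Liouville's theorem, $\mathcal E-I$ is the solid Cauchy transform of $\bar\partial\mathcal E$. Hence $q-Q(M^\flat)=Q(\mathcal E)=\OO(T^{4-A})$. The second equality is \eqref{recon}.
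\end{proof}

\section{Asymptotic analysis of the regions $\TT I$, $\TT{II}$ and $\TT V$}\label{sec5}
We are in case (a) with $j\ge1$. Thus $N[\vartheta^\pm]=N^{[\xi_j]}=:N$, $m\asymp\log t$ and $K\asymp(t^{-1}\log t)^{1/3}$.

\subsection{The local equation}
Near $E=\pm E_j$, we identify a row $u$ on the band with the scalar function
\[
\hat u(k)=\varpi u_2,\qquad\hat u(-k)=\eta\varpi u_1,\qquad\varepsilon_Ek>0 .
\]
This identification is unitary. It sends $N_i$ to $n_i(k)$. It sends $B$ to $\hat u(k)\mapsto R(k)\hat u(-k)$, where $R=\bar\eta\rho$ is extended by $R(-k)=\overline{R(k)}$.

By \eqref{cauchy} and Lemma \ref{lemN}(ii), the part of $F^\pm(\mathcal Cu)$ coming from the same branch point is the boundary value from $\C^\pm$ of
\[
-\frac{\bar\eta}{2\pi i}\int\frac{\det(n(k),n(-k'))}{z(k')-z(k)}\,\hat u(k')\,dk' .
\]
The kernel is regular at $k'=-k$. Since $\bar\eta\det(n(k),n(-k))=-z'(k)$, it differs from $(2\pi i(k'-k))^{-1}$ by an analytic function. The kernel coupling $E_j$ and $-E_j$ is also analytic. Therefore, on $L^2(J)$,
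\[
P^{\varepsilon_j}=\Pi+\mathcal K .
\]
Here $\Pi$ acts as $\Pi_{\varepsilon_j}$ at each of the two points. The kernel of $\mathcal K$ is analytic and uniformly bounded on fixed bidisks.

At $E_j$ we replace $k$ by $\varepsilon_jk$, so that $\Pi=\Pi_+$, and put $\zeta=(b_jt)^{1/3}k$. By \eqref{edge} and Taylor's formula, the symbol of $\varepsilon_jB$ is
\begin{equation}\label{symbol}
\chi\,R_j(\varepsilon_jk)\,e^{-i(\zeta^3/3+s\zeta)+i\OO(tk^5)}.
\end{equation}
Let $B_0$ be the operator with the model symbol $R_0=\gamma\chi e^{-i(\zeta^3/3+s\zeta)}$, extended to $-E_j$ by symmetry. Put $\mathcal W_0=B_0(1-\Pi B_0)^{-1}$.

Apply \eqref{dbar} to the model phase and use Stokes' theorem. This gives
\begin{equation}\label{airy}
\frac1{2\pi}\int_\R\chi e^{-i(\zeta^3/3+y\zeta)}d\zeta=\Ai(y)+\OO\big(t^{1-A}(1+|y-s|)^{-2}\big),\qquad y\ge s-1 .
\end{equation}
So, under the Fourier transform, $\Pi B_0\Pi$ becomes the operator $\gamma\mathcal A_s$ of Appendix \ref{appA}, and $\Pi R_0$ becomes $\gamma\Ai_s$. The errors are $\OO(t^{1-A})$. Suppose that $1-|\gamma|\|\mathcal A_s\|\ge t^{-2/3}$. Then, at $E_j$, formula \eqref{TW} gives
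\begin{equation}\label{w00}
\begin{aligned}
w_{00}:=\langle\mathcal W_01,1\rangle&=\int R_0\,dk+\big\langle(1-\Pi B_0\Pi)^{-1}\Pi R_0,\Pi R_0\big\rangle\\
&=\frac{2\pi a(s;\gamma)}{(b_jt)^{1/3}}+\OO(t^{-1}).
\end{aligned}
\end{equation}

If we replace $\varepsilon_jB$, $P^{\varepsilon_j}$ and $n_i$ by $B_0$, $\Pi$ and $n_i(0)$, the point $E_j$ contributes $\varepsilon_jw_{00}n_1(0)\overline{n_2(0)}$ to $W_{12}$. By \eqref{sym}, the point $-E_j$ contributes minus the complex conjugate. The number $w_{00}$ is real, and $\Im(n_1(0)\overline{n_2(0)})=H_j$. So the model value of $W_{12}$ is
\begin{equation}\label{model}
2i\varepsilon_jH_jw_{00}.
\end{equation}

\subsection{Transition regions $\TT I$ and $\TT{II}$}
Here $s$ is bounded, and we take $\gamma=\gamma_j$. The norm $\|\mathcal A_s\|$ stays away from $1$, so $(1-\Pi B_0)^{-1}$ is uniformly bounded. On $L^2(J)$ we have
\[
\|\varepsilon_jB-B_0\|+\|\mathcal K\|\lesssim K,\qquad\|n_i\|\lesssim K^{1/2},\qquad\|n_i-n_i(0)\|\lesssim K^{3/2}.
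\]
By the resolvent identity, $W_{12}[\rho^\flat]$ differs from \eqref{model} by $\OO(K^2)$. Proposition \ref{red} and \eqref{w00} now give \eqref{resI}.

\subsection{Collisionless shock region $\TT V$}
Now $\gamma_j=1$ and $|s|\lesssim m^{2/3}$. We take $\gamma=1-t^{-2/3}$.

\medskip\noindent\emph{Replacing the symbol.}
By \eqref{edge}, $R_j(\varepsilon_jk)=e^{ic_1k}(1+\OO(k^2))$ with $c_1$ real. Put $\tilde s=s-c_1(b_jt)^{-1/3}$, and form $R_0$ with $\tilde s$ in place of $s$. Let $\rho_0$ be the coefficient for which $\varepsilon_jB=B_0$.

The symbol \eqref{symbol} is within $\frac12$ of $1$ when $|k|$ is below a small multiple of $K/m$. By Lemma \ref{lemco}, $\rho^\flat$ is coercive with $\kappa\gtrsim K^2m^{-2}$. Put $\tau_0=1-K^2m^{-3}$. Proposition \ref{lip}(ii) gives $W[\rho^\flat]-W[\tau_0\rho^\flat]=\OO(K)$.

With the common factor $\chi$ omitted, the symbols of $\tau_0\rho^\flat$ and $\rho_0$ differ by $\OO(K^2m)$ on $J$. Both lie at distance $\gtrsim K^2m^{-3}$ from the unit circle. Their hyperbolic distance is therefore $\OO(\log m)$. By the Schwarz lemma, multiplication by $\chi$ does not increase it. Proposition \ref{lip}(i) yields
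\begin{equation}\label{step1}
W[\rho^\flat]=W[\rho_0]+\OO(K\log m).
\end{equation}

\medskip\noindent\emph{Moment bounds.}
We work on the $k$-interval $\supp\chi$ at $E_j$. For $-1\le\tau\le1$ put
\[
\phi_l^\tau=(1-\tau\Pi B_0)^{-1}k^l,\qquad w^\tau_{ll'}=\langle\tau B_0\phi^\tau_l,k^{l'}\rangle .
\]
The row $(\phi_0^\tau(-k),\phi_0^\tau(k))$ is $F_1+F_2$ for the flat problem of type $+$ with $\rho=\tau R_0$. By Lemma \ref{herg},
\[
\|\phi_0^\tau\|^2\le\omega_\tau^2:=\frac{C'K}{1-|\tau|\gamma}.
\]
As in \eqref{dW}, we have $\partial_\tau w^\tau_{ll'}=\langle B_0\phi^\tau_l,\phi^\tau_{l'}\rangle$. The relations $B_0k=-kB_0$ and $\Pi(ku)=k\Pi u+\frac1{2\pi i}\int u$ give
\[
\phi_{l+1}^{-\tau}=k\phi_l^\tau+\frac{w^\tau_{l0}}{2\pi i}\,\phi_0^{-\tau}.
\]
Choose $K_1\asymp Km$ so that $\int_0^1\omega_\tau^2d\tau\le K_1/2$ and $|k|\le K_1/2$ on $\supp\chi$. Induction on $l$ then gives
\begin{equation}\label{mom}
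\|\phi_l^\tau\|\le K_1^l\omega_\tau,\qquad|w^\tau_{ll'}|\le K_1^{l+l'+1}.
\end{equation}

\medskip\noindent\emph{Removing $\mathcal K$.}
Let $\mathcal H$ be the Banach space of pairs of bounded analytic functions on small fixed $k$-disks at $\pm E_j$. Expanding in Taylor series and using \eqref{mom}, we see that the form $\langle\mathcal W_0\phi,\psi\rangle$ has norm $\OO(K_1)$ on $\mathcal H$. Replacing $\phi,\psi$ by their values at the centers changes it by a form of norm $\OO(K_1^2)$. In particular, $\mathcal K\mathcal W_0$ has norm $\OO(K_1)$ on $\mathcal H$. Since
\[
B_0\big(1-(\Pi+\mathcal K)B_0\big)^{-1}=\mathcal W_0(1-\mathcal K\mathcal W_0)^{-1},
\]
the number $W_{12}[\rho_0]$ differs from \eqref{model} by $\OO(K_1^2)$.

It remains to return from $\tilde s$ to $s$. Formulas \eqref{w00} and \eqref{mom} hold for every parameter between $s$ and $\tilde s$, and they give $|a(\cdot\,;\pm\gamma)|\lesssim m^{4/3}$ there. As $v$ is odd in $\gamma$, both $v$ and $\int_s^\infty v^2$ are $\OO(m^{4/3})$. By \eqref{ham}, $\partial_sa=v'-v^2=\OO(m^3)$. Hence $a(\tilde s;\gamma)-a(s;\gamma)=\OO(t^{-1/3}m^3)$. Together with \eqref{step1} and Proposition \ref{red}, this proves \eqref{resV}.

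\section{Asymptotic analysis of the remaining regions}\label{sec6}

\subsection{Zakharov--Manakov region $\TT{III}$}
On a compact subset of $\TT{III}$ we are in case (b), with $L\asymp(t^{-1}\log t)^{1/2}$. In this subsection let $\delta=\delta[\ell\mathbf 1_{I_\xi}]$, $N=N^{[\xi]}$ and $\nu=-\ell(z_0)/2\pi$. Since $\ell$ is smooth near $z_0$, there is $\delta_*\in i\R$ such that
\[
\delta(z)=i\nu\log(z-z_0)+\delta_*+\OO\big(|z-z_0|\log|z-z_0|^{-1}\big),\qquad z\to z_0 .
\]
Put
\begin{equation}\label{r0}
r_0=r(z_0)e^{2it\theta(z_0)+2\delta_*}\big(2t|\theta''(z_0)|\big)^{-i\nu},\qquad\zeta=\sqrt{2t|\theta''(z_0)|}\,\frac{f(z)-f(z_0)}{f'(z_0)} .
\end{equation}

The matrix $X=M^\flat\exp(\delta[\vartheta^+-\ell\mathbf 1_{I_\xi}]\sigma_3)$ has the discrete data of $N$, and $Q(X)=Q(M^\flat)$. By \eqref{conj}, its jump $V$ is $V^-(\rho')$ on $I_\xi$ and $V^+(\rho')$ on $\Sigma\setminus I_\xi$, where $\rho'=\chi re^{2i\Phi+2i\Im\delta_+}$. Near $z_0$,
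\[
V=V^0+\OO(L\log t),\qquad V^0=V^{\operatorname{sgn}\zeta}\big(\chi r_0|\zeta|^{2i\nu}e^{-i\zeta^2/2}\big).
\]
The Hermitian part of $V^0$ is at least $1-|r_0|^2\gtrsim1$. So the operator $Y\mapsto\Pi_-(YV^0)$ on $H^2(\C^-)$ has a uniformly bounded inverse. Let $X^0=I+X^0_1/\zeta+\dots$ solve the flat RH problem in $\zeta$ with jump $V^0$.

The matrix $XN^{-1}$ is analytic off $J$, where it has the jump $NVN^{-1}$. Write its singular integral equation in the variable $p$. We freeze $N$ at $\pm z_0$, replace $V$ by $V^0$ and its symmetric image, and drop the bounded part of the Cauchy kernel, which includes the coupling of the two intervals. These steps change the operator by $\OO(L\log t)$. The functions involved have norm $\OO(L^{1/2})$ in $L^2(J)$. Using \eqref{sym} for the point $-z_0$, we obtain
\begin{equation}\label{zm}
Q(X)=q^{[\xi]}+\frac{4i\Re\big(N(z_0)X_1^0N(z_0)^{-1}\big)_{12}}{\sqrt{2t|\theta''(z_0)|}}+\OO(L^2\log t).
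\end{equation}

To find $X_1^0$, form $G^0$ as in \eqref{G}, with $r$, $\tilde rS_{22}^2$ and $2\Phi$ replaced by $r_0$, $r_0/(1-|r_0|^2)$ and $-\zeta^2/2$. Let $\Psi^{(pc)}$ be as in Appendix \ref{appB}. The matrix $\Psi^{(pc)}G^0\zeta^{-i\nu\sigma_3}$ is bounded, has the jump $V^0$, and tends to $I$ at infinity. Its $\bar\partial$-derivative obeys the model version of \eqref{dbar}. The argument of Proposition \ref{red} therefore gives
\[
X_1^0=\begin{pmatrix}0&\beta\\\bar\beta&0\end{pmatrix}+\OO(t^{-1}).
\]
Inserting this in \eqref{zm} proves \eqref{resIII}.

\subsection{Central transition region $\TT0$}
This is case (a) with $j=0$, so $\vartheta^+=0$ and $N=N^{[\xi_0]}$. By symmetry, $r(0)=-i\gamma$ with $\gamma\in(-1,1)$. With $\zeta=(b_0t)^{1/3}p$,
\[
\rho^\flat=-i\gamma\chi e^{-i(\zeta^3/3+s\zeta)}+\OO(K).
\]
After the unitary change of variable from $z$ to $p$, the operator $P^+$ differs from $\operatorname{diag}(\Pi_-,\Pi_+)$ by an operator with bounded kernel. The row $N_i$ becomes $f'(0)^{-1/2}N_i(0)+\OO(K)$. Since $|\gamma|<1$, the resolvent identity gives
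\[
W[\rho^\flat]=f'(0)^{-1}N(0)W^0N(0)^\dagger+\OO(K^2),
\]
where $W^0$ belongs to the flat problem with the model symbol. We compute $W^0$ as in \eqref{w00}, using \eqref{airy}. The even powers of $\gamma$ form the diagonal entries, and the odd powers form the off-diagonal ones. By \eqref{TW},
\[
W^0=\frac{2\pi}{(b_0t)^{1/3}}\begin{pmatrix}\int_s^\infty v^2&-iv(s)\\iv(s)&\int_s^\infty v^2\end{pmatrix}+\OO(t^{-1}).
\]
Since $\overline{N_{21}(0)}=N_{12}(0)$ and $\overline{N_{22}(0)}=N_{11}(0)$, Proposition \ref{red} gives \eqref{res0}.

\section{Proof of Theorem \ref{main}}\label{sec7}
Formulas \eqref{resI}, \eqref{resV}, \eqref{resIII} and \eqref{res0} were proved in Sections \ref{sec5} and \ref{sec6}.

\medskip\noindent\textbf{Proof of \eqref{resIV}.}
If $C_A$ is large, we are in case (b) with $\chi=0$. Then $\rho^\flat=0$ and $\vartheta^+=\ell\mathbf 1_{I_\xi}$. Since $A$ is arbitrary, the claim is Proposition \ref{red}.

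\medskip\noindent\textbf{Proof of the upper bound in \eqref{global}.}
Proposition \ref{lip}(ii), with $\kappa\gtrsim T^{-2}$, gives $|W[\rho^\flat]|\lesssim L\log T$. The function $\ell$ has at most logarithmic singularities. By Lemma \ref{var},
\[
|Q(N[\vartheta^\pm])-q^{[\xi]}|\lesssim\int_J|\ell|f'\,dz\lesssim L\log T .
\]
Hence $|q-q^{[\xi]}|\lesssim L\log T$ for all $x$, by Proposition \ref{red}. If $d\le1$, then $T\asymp t$, and $L\le K$ gives the claim. If $d>1$, then $t\sqrt d\gtrsim(tT)^{1/2}$, so $L\log T\lesssim t^{-1/2}(\log t)^{3/2}$.

\medskip\noindent\textbf{Proof of the lower bound in \eqref{global}.}
By symmetry we may assume that the generic branch point is $E_j>0$. We first show that
\begin{equation}\label{Hlow}
\max_{x_0\le x\le x_0+1}|H_j(x,t)|\gtrsim1\qquad\text{for all }x_0,t .
\end{equation}
As $x$ varies, the discrete data of $N^{[\xi_j]}$ move along \eqref{flow}. The symmetric data, with $\alpha$ taken modulo $2\pi$ and $c\in[0,\infty]^\Lambda$, form a compact set. So if \eqref{Hlow} fails, there is an orbit on which $\mathfrak h=n_1(0)\overline{n_2(0)}$ is real for $0\le y\le1$. By Lemma \ref{lemN}, $\mathfrak h\ne0$ and
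\[
\partial_y\mathfrak h=-2iE_j\mathfrak h+2Q(N)|\mathfrak h| .
\]
The left side is real and the right side is imaginary, so both vanish. Thus $Q(N)=\pm iE_j$ on $[0,1]$, and by analyticity on all of $\R$.

For this constant potential and real $z$, equation \eqref{dirac} has a nonzero bounded solution only if $|z|\ge E_j$. It has a nonzero solution decaying at $+\infty$ only if $|z|<E_j$. But $Ne^{-iyf\sigma_3}$ provides the former inside every band and the latter on $\Gamma\setminus\Lambda$. This is impossible, because some band lies between two cuts. Hence \eqref{Hlow} holds.

Now let $x$ run over a unit interval on which $s=-(\frac12\log t)^{2/3}+\OO(t^{-1/3})$. This interval lies in $\TT V$ for a suitable $C$. The set $I_\xi$ is obtained from $I_{\xi_j}$ by adding (if $\varepsilon_j=1$) or removing (if $\varepsilon_j=-1$) two intervals at $\pm E_j$. Their length in $p$ is
\[
k_0=(b_jt)^{-1/3}|s|^{1/2}(1+o(1)).
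\]
On these intervals $\ell=2\log|k|+\OO(1)$, so $\int_0^{k_0}\ell\,dk=-\frac23k_0\log t\,(1+o(1))$. Lemma \ref{var}, together with Lemma \ref{lemN}, \eqref{dsize} and \eqref{sym}, gives
\[
q^{[\xi]}-q^{[\xi_j]}=-\frac{4i\varepsilon_jH_j}{(b_jt)^{1/3}}\cdot\frac2{3\pi}|s|^{1/2}\log t+o\big(t^{-1/3}(\log t)^{4/3}\big).
\]
On the other hand, \eqref{amax} gives $a(s;1-t^{-2/3})\le(\frac18+o(1))|s|^{1/2}\log t$. Comparing with \eqref{resV}, we obtain
\[
|q-q^{[\xi]}|\ge\frac{4|H_j|}{(b_jt)^{1/3}}\Big(\frac2{3\pi}-\frac18\Big)|s|^{1/2}\log t-o\big(t^{-1/3}(\log t)^{4/3}\big).
\]
Since $\frac2{3\pi}>\frac18$, the lower bound follows from \eqref{Hlow}. \qed

\appendix
\section{The Painlev\'e II transcendents}\label{appA}
Let $\Ai_s(y)=\Ai(s+y)$, and let $\mathcal A_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(s+y+y')$. We use the following facts from \cite{TW,HM}. The norm $\|\mathcal A_s\|$ is less than $1$ and nonincreasing in $s$. For $|\gamma|\le1$,
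\[
v(s;\gamma)=\gamma\big[(1-\gamma^2\mathcal A_s^2)^{-1}\Ai_s\big](0),\qquad\int_s^\infty v^2=\gamma^2\big\langle(1-\gamma^2\mathcal A_s^2)^{-1}\Ai_s,\Ai_s\big\rangle .
\]
Finally, $v(s;1)\sim\sqrt{-s/2}$ as $s\to-\infty$.

Since $(\mathcal A_su)(0)=\langle u,\Ai_s\rangle$, the two displayed expressions are the odd and even parts in $\gamma$ of
\begin{equation}\label{TW}
a(s;\gamma)=\gamma\Ai(s)+\gamma^2\big\langle(1-\gamma\mathcal A_s)^{-1}\Ai_s,\Ai_s\big\rangle .
\end{equation}
For $|y|<1$, the function $\gamma^2/(1-\gamma y)$ increases on $[0,1]$. The spectral theorem therefore gives, for $0\le\gamma\le1$ and $s\to-\infty$,
\begin{equation}\label{amax}
a(s;\gamma)\le a(s;1)+\OO(1)=\big(\tfrac14+o(1)\big)s^2 .
\end{equation}
Differentiating and using the Painlev\'e II equation, one also checks that
\begin{equation}\label{ham}
v'^2=sv^2+v^4+\int_s^\infty v^2 .
\end{equation}

\section{The parabolic cylinder parametrix}\label{appB}
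Let $|r_0|<1$ and $\nu=-\frac1{2\pi}\log(1-|r_0|^2)$. In $\C^+$, let $G^{(pc)}$ equal
\[
\begin{pmatrix}1&0\\\bar r_0e^{i\zeta^2/2}&1\end{pmatrix},\qquad I,\qquad\begin{pmatrix}1&-\frac{r_0e^{-i\zeta^2/2}}{1-|r_0|^2}\\0&1\end{pmatrix}
\]
for $\arg\zeta$ in $(0,\frac\pi4)$, $(\frac\pi4,\frac{3\pi}4)$ and $(\frac{3\pi}4,\pi)$, respectively. Extend it to $\C^-$ as in \eqref{G}.

By \cite{Its,DZ}, there is a matrix $\Psi^{(pc)}$, analytic off $\R$ and with jump $V^+(r_0e^{-i\zeta^2/2})$, such that
\[
\Psi^{(pc)}G^{(pc)}\zeta^{-i\nu\sigma_3}=I+\frac1\zeta\begin{pmatrix}0&\beta\\\bar\beta&0\end{pmatrix}+\OO(\zeta^{-2}),\qquad\zeta\to\infty .
\]
It is bounded, uniformly for $r_0$ in compact subsets of the unit disk. With Euler's gamma function $\mathsf\Gamma$,
\begin{equation}\label{beta}
\beta=(2\pi)^{-1/2}\,r_0\,e^{i\pi/4+\pi\nu/2}\,\mathsf\Gamma(1+i\nu).
\end{equation}

\end{document}
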